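\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short computation of the Hilbert series of the algebras of pseudo-roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebra $Q_n$ of pseudo-roots is obtained from two copies of $Q_{n-1}$ by adjoining one generator. We use this to give elementary, self-contained proofs of the formulas for the Hilbert series of $Q_n$ and of its dual $Q_n^!$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $P(\tau)$ be a monic polynomial of degree $n$ in a central variable $\tau$ over a division ring, and write $[n]=\{1,\dots,n\}$. I.~Gelfand and Retakh \cite{GR} showed that a generic set of $n$ roots of $P$ gives one factorization
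\[
P(\tau)=(\tau-x_{\{i_1,\dots,i_{n-1}\},i_n})\cdots(\tau-x_{\{i_1\},i_2})(\tau-x_{\emptyset,i_1})
\]
for each ordering $(i_1,\dots,i_n)$ of $[n]$. The elements $x_{A,i}$ occurring here are the \emph{pseudo-roots} of $P$.

Their universal algebra $Q_n$ is due to I.~Gelfand, Retakh and Wilson \cite{GRW}. Over an arbitrary field $F$, it has generators $x_{A,i}$, where $A\subseteq[n]$ and $i\in[n]\setminus A$, and relations
\begin{align}
x_{A\cup i,j}+x_{A,i}&=x_{A\cup j,i}+x_{A,j},\label{lin}\\
x_{A\cup i,j}\,x_{A,i}&=x_{A\cup j,i}\,x_{A,j}\label{quad}
\end{align}
for distinct $i,j\in[n]\setminus A$. In particular $Q_0=F$. With all generators in degree one, $Q_n$ is a quadratic algebra, so it has a quadratic dual $Q_n^!$.

For a graded vector space $E=\bigoplus_k E_k$ put $H(E,t)=\sum_k(\dim E_k)t^k$. Our purpose is to give a simpler proof of the following two theorems of I.~Gelfand, S.~Gelfand, Retakh, Serconek and Wilson \cite{GGRSW}. They hold for every field $F$ and every $n\ge0$.

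\begin{theorem}\label{T1}
\[
H(Q_n,t)=\frac{1-t}{1-t(2-t)^n}.
\]
\end{theorem}

\begin{theorem}\label{T2}
\[
H(Q_n^!,t)=\frac{1+t(2+t)^n}{1+t}.
\]
\end{theorem}

The original proof of Theorem~\ref{T1} counts the elements of a basis constructed in \cite{GRW}. The shortest earlier proof known to us, by Retakh, Serconek and Wilson \cite{RSW}, counts the same basis by M\"obius inversion; see also Durst \cite{D}. It applies to general layered graphs, but it starts from the basis theorem of \cite{GRSW}, whose proof takes up most of that paper. Theorem~\ref{T2} is proved in \cite{GGRSW} by finding a presentation and a basis of $Q_n^!$. It also follows from Theorem~\ref{T1} and the Koszulity of $Q_n$, established by Serconek and Wilson \cite{SW} and by Piontkovski \cite{Pi}.

We assume none of these results. The main point is to choose a different set of generators, for which a basis of $Q_n$ is given by the words avoiding certain \emph{two-letter} subwords (Proposition~\ref{basis}). We know of no earlier basis of this kind for $Q_n$. Its independence reduces to one identity between $2\times2$ matrices, and it is counted by looking at the first letter of a word. No associated graded algebra, M\"obius function or presentation of $Q_n^!$ is needed.

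Several ingredients are borrowed. Sorting subsets by whether they contain a fixed element, and the recurrence \eqref{rec}, occur in \cite{GGRSW}, where the recurrence is Corollary~4.9. The tensors in Lemma~\ref{lower} and their use come from Section~6 of that paper; we only write them in a factored form. The polynomial form \eqref{poly} of the relations is as in \cite{GRSW}. Proving independence by acting on normal words is van der Waerden's method \cite{vdW}, also used in \cite{GRSW}. Lemma~\ref{split} describes $Q_n$ as a twisted form of the differential HNN extensions studied by Lichtman and Shirvani \cite{LS}, and the use of triangular matrices to encode a derivation is classical.

Section~1 fixes notation. In Section~2 we describe $Q_n$ and its modules in terms of $Q_{n-1}$. The basis is constructed in Section~3 and counted in Section~4. In Section~5 we bound the graded components of $Q_n^!$ from above and below, and in Section~6 we see that the bounds agree.

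\section{Preliminaries on $Q_n$}

Relations \eqref{lin} and \eqref{quad} together are equivalent to the identity
\begin{equation}\label{poly}
(\tau-x_{A\cup i,j})(\tau-x_{A,i})=(\tau-x_{A\cup j,i})(\tau-x_{A,j})
\end{equation}
of polynomials in a central variable $\tau$.

Let $V_n$ be the vector space spanned by the symbols $x_{A,i}$ subject to \eqref{lin}. For $A=\{a_1,\dots,a_k\}$ put
\[
r_A=x_{\emptyset,a_1}+x_{\{a_1\},a_2}+\dots+x_{\{a_1,\dots,a_{k-1}\},a_k},\qquad r_\emptyset=0.
\]
By \eqref{lin}, exchanging $a_p$ and $a_{p+1}$ does not change this sum. So it depends only on $A$, and
\[
x_{A,i}=r_{A\cup i}-r_A.
\]
Conversely, such differences satisfy \eqref{lin} for arbitrary values of the $r_A$. Hence the $r_A$ with $A\neq\emptyset$ form a basis of $V_n$. We have $Q_n=T(V_n)/\langle R_n\rangle$, where $R_n\subseteq V_n^{\otimes 2}$ is spanned by the tensors $x_{A\cup i,j}x_{A,i}-x_{A\cup j,i}x_{A,j}$.

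Given an ordered basis of $V_n$, we call its elements \emph{letters}. The words of length $k$ form a basis of $V_n^{\otimes k}$, which we order lexicographically from the left. The \emph{leading word} of a nonzero tensor is the largest word occurring in it. By Gaussian elimination, the dimension of a subspace of $V_n^{\otimes k}$ is the number of distinct leading words of its nonzero elements.

\section{Two copies of $Q_{n-1}$}

Let $n\geq1$. The formulas
\[
x_{A,i}'=x_{A,i},\qquad x_{A,i}''=x_{A\cup n,i}
\]
define linear maps $V_{n-1}\to V_n$ and homomorphisms $Q_{n-1}\to Q_n$, written $a\mapsto a'$ and $a\mapsto a''$. Put $z=x_{\emptyset,n}$, and put $d_A=r_A''-r_A'$ for $A\subseteq[n-1]$.

\begin{lemma}\label{split}
The two maps $V_{n-1}\to V_n$ are injective, and $V_n=V_{n-1}'\oplus V_{n-1}''\oplus Fz$. The defining relations of $Q_n$ are those of $Q_{n-1}$ on $V_{n-1}'$, those of $Q_{n-1}$ on $V_{n-1}''$, and
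\begin{equation}\label{z}
zx'=x''z+x''d_A-d_{A\cup i}\,x'
\end{equation}
for each generator $x=x_{A,i}$ of $Q_{n-1}$.
\end{lemma}

\begin{proof}
For $A\subseteq[n-1]$ we have $r_A'=r_A$ and $r_A''=r_{A\cup n}-z$. This gives the first assertion, and also $x_{A,n}=z+d_A$. The relations \eqref{quad} with $n\notin A\cup\{i,j\}$, and those with $n\in A$, are the two copies of the relations of $Q_{n-1}$. In the others we may take $j=n$, and they read $(z+d_{A\cup i})x'=x''(z+d_A)$.
\end{proof}

Thus a left $Q_n$-module is a vector space with two actions of $Q_{n-1}$, again written $a'$ and $a''$, and an operator $z$ satisfying \eqref{z}.

\begin{lemma}\label{extend}
Let $M$ be a vector space with two actions of $Q_{n-1}$. Suppose that under the first action $M$ is a free module with basis $W$. Then every map $f\colon W\to M$ extends to a linear operator $z$ on $M$ satisfying \eqref{z}.
\end{lemma}

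\begin{proof}
For a generator $x=x_{A,i}$ of $Q_{n-1}$, consider the matrices
\[
\hat x=\begin{pmatrix}x''&x''d_A-d_{A\cup i}\,x'\\0&x'\end{pmatrix},
\qquad
g_A=\begin{pmatrix}1&\tau-d_A\\0&1\end{pmatrix}
\]
over $\operatorname{End}_F(M)[\tau]$. Then
\begin{equation}\label{gauge}
\tau-\hat x=g_{A\cup i}\begin{pmatrix}\tau-x''&0\\0&\tau-x'\end{pmatrix}g_A^{-1}.
\end{equation}
Indeed, since $d_{A\cup i}-d_A=x''-x'$, the upper right entry of the product is
\[
(\tau-d_{A\cup i})(\tau-x')-(\tau-x'')(\tau-d_A)=d_{A\cup i}\,x'-x''d_A.
\]

By \eqref{gauge}, $(\tau-\hat x_{A\cup i,j})(\tau-\hat x_{A,i})=g_{A\cup\{i,j\}}\,D\,g_A^{-1}$, where $D$ is diagonal and its entries are the images of the left side of \eqref{poly} under the two actions. This expression is symmetric in $i$ and $j$. So the matrices $\hat x$ satisfy \eqref{poly} and make the space of columns $M\oplus M$ a $Q_{n-1}$-module.

Give $M$ the first action. Since it is free, there is a module homomorphism $\phi\colon M\to M\oplus M$ with $\phi(w)=\binom{f(w)}{w}$ for $w\in W$. The lower component of $\phi$ is a module endomorphism of $M$ fixing $W$, hence the identity. So $\phi(m)=\binom{zm}{m}$ for a linear operator $z$ extending $f$. The upper component of the equation $\phi(x'm)=\hat x\phi(m)$ is \eqref{z}.
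\end{proof}

\section{A basis for $Q_n$}

Define an ordered set of letters $X_n$ and a set $L_n$ of two-letter words by $X_0=L_0=\emptyset$ and
\begin{equation}\label{XL}
\begin{aligned}
X_n&=X_{n-1}'\cup X_{n-1}''\cup\{z\},\\
L_n&=L_{n-1}'\cup L_{n-1}''\cup\{za'\mid a\in X_{n-1}\}.
\end{aligned}
\end{equation}
Each copy of $X_{n-1}$ keeps its order, and $X_{n-1}'<X_{n-1}''<z$. By induction and Lemma~\ref{split}, $X_n$ is a basis of $V_n$ consisting of some of the $x_{A,i}$. Call a word in $X_n$ \emph{normal} if no two consecutive letters form a word of $L_n$. Let $N_n$ be the set of normal words, including the empty word.

\begin{example}
For $n=2$ the letters are $a=x_{\emptyset,1}$, $b=x_{\{2\},1}$ and $z=x_{\emptyset,2}$. The only relation is $za=bz-ba+a^2$, and the normal words are those not containing $za$.
\end{example}

\begin{lemma}\label{span}
A word that is not normal is equal in $Q_n$ to a linear combination of smaller normal words of the same length.
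\end{lemma}

\begin{proof}
Each word of $L_n$ is a combination of smaller two-letter words. For $L_{n-1}'$ and $L_{n-1}''$ this holds by induction on $n$. For $za'$ it holds because no word on the right side of \eqref{z} begins with $z$. Hence any word that is not normal is a combination of smaller words of the same length. There are finitely many words of that length, so repeated substitution ends with normal words.
\end{proof}

For $n\ge1$, let $W'$ be the set of normal words that do not begin with a letter of $X_{n-1}'$. Define $W''$ in the same way using $X_{n-1}''$. Both contain the empty word.

\begin{lemma}\label{words}
\textup{(a)} The maps $N_{n-1}\times W'\to N_n$, $(u,w)\mapsto u'w$, and $N_{n-1}\times W''\to N_n$, $(u,w)\mapsto u''w$, are bijections.

\textup{(b)} A word $zw$ is normal if and only if $w\in W'$.
\end{lemma}

\begin{proof}
A word of $L_n$ with first letter in $X_{n-1}'$ lies in $L_{n-1}'$. So $u'w$ is normal for $u\in N_{n-1}$ and $w\in W'$. The inverse map splits off the longest prefix made of letters of $X_{n-1}'$. The same argument applies to $X_{n-1}''$. Part (b) is read off from \eqref{XL}.
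\end{proof}

\begin{proposition}\label{basis}
The normal words form a basis of $Q_n$.
\end{proposition}

\begin{proof}
They span by Lemma~\ref{span}. We prove independence by induction on $n$, the case $n=0$ being clear. Let $M$ be the vector space with formal basis $N_n$. Lemma~\ref{words}(a) and the induction hypothesis give identifications
\[
M\cong Q_{n-1}\otimes FW',\qquad M\cong Q_{n-1}\otimes FW''.
\]
Left multiplication now gives two actions of $Q_{n-1}$ on $M$, the first of which is free with basis $W'$. Apply Lemma~\ref{extend} to the map sending $w\in W'$ to the normal word $zw$. By Lemma~\ref{split}, $M$ becomes a $Q_n$-module.

By construction, each letter $a\in X_n$ sends the basis vector $w$ to the basis vector $aw$ whenever $aw$ is normal. Hence a normal word, acting on the empty word, gives that same word in $M$. So the normal words are linearly independent in $Q_n$.
\end{proof}

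\section{Proof of Theorem 1}

Put $h_n=H(Q_n,t)$. By Proposition~\ref{basis}, this series counts $N_n$ by length. Let $n\geq1$. By Lemma~\ref{words}(a), each of $W'$ and $W''$ is counted by $h_n/h_{n-1}$. A nonempty normal word begins with a letter of $X_{n-1}'$, a letter of $X_{n-1}''$, or $z$. Accordingly it lies in $N_n\setminus W'$, in $N_n\setminus W''$, or in $zW'$. Therefore
\[
h_n=1+2\Bigl(h_n-\frac{h_n}{h_{n-1}}\Bigr)+t\,\frac{h_n}{h_{n-1}}.
\]
Dividing by $h_n$ gives
\begin{equation}\label{rec}
\frac1{h_n}=\frac{2-t}{h_{n-1}}-1.
\end{equation}
Since $h_0=1$, induction yields $1/h_n=(1-t(2-t)^n)/(1-t)$. \qed

\begin{remark}
Lemma~\ref{span} and Proposition~\ref{basis} say that the ideal $\langle R_n\rangle$ has a quadratic Gr\"obner basis. A quadratic algebra with this property is Koszul \cite{Pr}, and a Koszul algebra $E$ satisfies $H(E,t)H(E^!,-t)=1$ \cite[Ch.~2]{PP}. These two general facts recover the Koszulity theorem of \cite{SW,Pi} and deduce Theorem~\ref{T2} at once from Theorem~\ref{T1}. The remaining sections prove Theorem~\ref{T2} without them.
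\end{remark}

\section{The dual algebra $Q_n^!$}

Write $V=V_n$ and $R=R_n$. By definition $Q_n^!=T(V^*)/\langle R^\perp\rangle$. Taking annihilators shows that its component of degree $k$ is dual to $K_k$, where $K_0=F$, $K_1=V$ and
\[
K_k=\bigcap_{p+q=k-2}V^{\otimes p}\otimes R\otimes V^{\otimes q}\qquad(k\ge2).
\]
Call a word in $X_n$ a \emph{chain} if every two consecutive letters form a word of $L_n$. In particular, words of length $0$ or $1$ are chains. The following bound is a standard leading-word argument (compare \cite[Ch.~4]{PP}).

\begin{lemma}\label{upper}
The dimension of $K_k$ is at most the number of chains of length $k$.
\end{lemma}

\begin{proof}
It suffices to show that the leading word of a nonzero $f\in K_k$ is a chain. Write this word as $u\,ab\,w$, where $a,b$ are any two consecutive letters. The terms of $f$ with prefix $u$ and suffix $w$ add up to $u\rho w$, where $\rho\in R$ has leading word $ab$. So in $Q_n$ the word $ab$ is a combination of smaller words, which we may take to be normal by Lemma~\ref{span}. By Proposition~\ref{basis}, $ab$ is not normal, that is, $ab\in L_n$.
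\end{proof}

\begin{lemma}\label{lower}
For $k\geq1$,
\[
\dim K_k\ \geq\sum_{\emptyset\neq B\subseteq[n]}\binom{|B|-1}{k-1}.
\]
\end{lemma}

\begin{proof}
The sum counts the pairs $(B,I)$ with $I=\{i_1<\dots<i_k\}\subseteq B\subseteq[n]$ and $i_k=\max B$. For such a pair put
\[
\omega(B,I)=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,
(r_{B_0}-r_{B_1})(r_{B_1}-r_{B_2})\cdots(r_{B_{k-1}}-r_{B_k})\in V^{\otimes k},
\]
where $B_p=B\setminus\{i_{\sigma(1)},\dots,i_{\sigma(p)}\}$.

Fix $p$ with $1\le p<k$. The product of the factors in positions $p$ and $p+1$ is $x_{A\cup i,j}x_{A,i}$, where $A=B_{p+1}$, $i=i_{\sigma(p+1)}$ and $j=i_{\sigma(p)}$. Exchanging $\sigma(p)$ and $\sigma(p+1)$ exchanges $i$ and $j$, reverses the sign, and leaves the other factors unchanged. So the terms add in pairs to elements of $V^{\otimes(p-1)}\otimes R\otimes V^{\otimes(k-p-1)}$. Hence $\omega(B,I)\in K_k$.

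Now take as letters the $r_A$ with $A\ne\emptyset$, ordered by the value of $\sum_{a\in A}2^a$. The term indexed by $\sigma$ has leading word $r_{B_0}\cdots r_{B_{k-1}}$. This word is largest exactly when the elements of $I$ are removed in increasing order. So the leading word of $\omega(B,I)$ is
\[
r_B\,r_{B\setminus\{i_1\}}\cdots r_{B\setminus\{i_1,\dots,i_{k-1}\}}.
\]
It determines $B$ and $i_1,\dots,i_{k-1}$, and therefore also $i_k=\max B$. Thus the tensors $\omega(B,I)$ are linearly independent.
\end{proof}

\section{Proof of Theorem 2}

Let $c_n$ be the series counting chains in $X_n$ by length. By \eqref{XL}, a nonempty chain is either a nonempty chain in one of the two copies of $X_{n-1}$, or $z$ followed by a possibly empty chain in $X_{n-1}'$. So $c_n=1+2(c_{n-1}-1)+tc_{n-1}$. Since $c_0=1$, induction gives
\[
c_n=\frac{1+t(2+t)^n}{1+t}.
\]
Lemmas~\ref{upper} and~\ref{lower} now give, coefficient by coefficient,
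\[
c_n\ \geq\ H(Q_n^!,t)\ \geq\ 1+\sum_{\emptyset\neq B\subseteq[n]}t(1+t)^{|B|-1}
=1+t\,\frac{(2+t)^n-1}{1+t}=c_n.
\]
Hence $H(Q_n^!,t)=c_n$. \qed

\end{document}
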